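\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Divergence sets of multiple Fourier series\\ and lattice point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spherical partial sums of the Fourier series of the periodization of $(a^2-|x|^2)_+^\beta$ on $\R^d$, $\beta>-1$. Kuratsubo and Nakai proved almost everywhere convergence for $\beta>-1/2$. For $d\ge11$ we extend this to $\beta>-1+2/(d-6)$. We also show that, away from the singular spheres, the divergence set has Hausdorff dimension exactly $(d+1)(d-5-2\beta)/(d-2)$. This holds for $-1/2<\beta\le(d-5)/2$ when $d\ge5$, and down to $\beta=-1+2/(d-13)$ when $d\ge17$. In four dimensions we find the sharp condition for convergence at every point off the origin and the spheres.
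\end{abstract}

\section{Introduction}

In several variables a Fourier series may diverge at points where the function is smooth. For the indicator function of a ball, Pinsky, Stanton and Trapa \cite{PST} found that the spherical partial sums diverge at the center if $d\ge3$. Kuratsubo \cite{K} found that they diverge at every rational point if $d\ge5$. The latter is called the third phenomenon, after those of Gibbs--Wilbraham and Pinsky.

Behind it lies a lattice point problem with weights. Identify $\T^d$ with $(-1/2,1/2]^d$ and put
\[
D(s:x)=\sum_{m\in\Z^d,\ |m|^2<s}e^{2\pi imx},\qquad
\Delta_0(s:x)=D(s:x)-\int_{|\xi|^2<s}e^{2\pi i\xi x}\,d\xi .
\]
Nov\'ak and Kuratsubo proved that $\Delta_0(s:x)=O(s^{d/4+\ve})$ for almost every $x$, see \cite[Theorems 5.6 and 5.8]{KN}. The conjectured exponent is $(d-1)/4$, see \cite[Remark 7.4]{KN}.

For $\beta>-1$ and $a>0$, let
\[
u_{\beta,a}(x)=\sum_{m\in\Z^d,\ |x+m|<a}(a^2-|x+m|^2)^\beta,\qquad
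S_\lambda(u_{\beta,a})(x)=\sum_{|m|<\lambda}\hat u_{\beta,a}(m)e^{2\pi imx},
\]
and let
\begin{align*}
E_a&=\{x\in\T^d\setminus\{0\}:|x-m|\ne a\text{ for every }m\in\Z^d\},\\
X_{\beta,a}&=\{x\in E_a:S_\lambda(u_{\beta,a})(x)\not\to u_{\beta,a}(x)\text{ as }\lambda\to\infty\}.
\end{align*}
Kuratsubo and Nakai \cite[Theorems 1.3 and 1.5]{KN} proved that $X_{\beta,a}$ is empty if $d=4$ and $\beta>-1/10$, that it contains the rational points of $E_a$ if $d\ge5$ and $\beta\le(d-5)/2$, and that it has measure zero if $d\ge4$ and $\beta>-1/2$. They left open the almost everywhere convergence for $-1<\beta\le-1/2$, which is the range where $u_{\beta,a}\notin L^2$.

Our first theorem reduces the open range to an interval of length $O(1/d)$. Let $p(d)=2[(d-3)/4]$. This is the largest even $p$ with $2p+3\le d$, and $p(d)\ge(d-6)/2$.

\begin{thm}\label{thm:ae}
Let $d\ge11$, $a>0$ and $\beta>-1+1/p(d)$. Then
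\[
\lim_{\lambda\to\infty}S_\lambda(u_{\beta,a})(x)=u_{\beta,a}(x)\quad\text{for a.e. }x\in\T^d.
\]
In particular this holds for $\beta>-1+2/(d-6)$.
\end{thm}

The second theorem gives the size of the set on which the third phenomenon occurs. We write $\dim$ for Hausdorff dimension and put
\[
\fd(\beta)=\frac{(d+1)(d-5-2\beta)}{d-2}.
\]

\begin{thm}\label{thm:dim}
Let $d\ge5$, $a>0$ and $-1<\beta\le(d-5)/2$.
\begin{enumerate}
\item[(i)] We have $\dim X_{\beta,a}\ge\fd(\beta)$, with equality if $\beta>-1/2$.
\item[(ii)] If $d\ge11$, then $\dim X_{\beta,a}\le\max\{\fd(\beta),\ d+1-p(d)(1+\beta)\}$.
\item[(iii)] If $d\ge17$ and $\beta\ge-1+2/(d-13)$, then $\dim X_{\beta,a}=\fd(\beta)$.
\end{enumerate}
\end{thm}

For the indicator function of a ball, for example, the dimension is $0$, $7/4$ and $16/5$ when $d=5$, $6$ and $7$.

Finally we consider individual points. Let $\|x\|=\dist(x,\Z^d)$. Let $\omega(x)\in[1/d,\infty]$ be the supremum of those $w$ for which $\|qx\|\le q^{-w}$ for infinitely many positive integers $q$, and put
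\[
\beta(x)=\frac{d-5}2-\frac{d-2}{2(1+\omega(x))}.
\]

\begin{thm}\label{thm:pt}
Let $d\ge4$, $a>0$ and $\beta>-1$.
\begin{enumerate}
\item[(i)] If $x\in E_a$ and $\beta<\beta(x)$, then $S_\lambda(u_{\beta,a})(x)$ is unbounded.
\item[(ii)] If $x\in E_a$ and $\beta>\max\{\beta(x),-1/2\}$, then $x\notin X_{\beta,a}$.
\item[(iii)] For $d=4$, the set $X_{\beta,a}$ is empty if and only if $\beta>-1/2$. The convergence is then uniform on compact subsets of $E_a$.
\end{enumerate}
\end{thm}

\begin{rem}
The use of theta functions in this problem, and the dependence of $D(s:x)$ on $\omega(x)$, go back to Nov\'ak \cite{N}. The lattice point estimates behind Theorem~\ref{thm:pt} are of his type, and for $d=4$ of the type of Landau and Walfisz. Divergence at rational points for $d=4$ and $\beta<-1/2$ was studied in \cite{OFKN}. The main new ingredients are the estimates for moments of order $p(d)$ in Lemmas~\ref{lem:small} and~\ref{lem:minor}, and the count in Section~\ref{sec:count}.
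\end{rem}

Section~\ref{sec:id} reduces the problem to $D(s:x)$, and Section~\ref{sec:theta} collects facts on theta functions and lattices. Sections~\ref{sec:LPP} and~\ref{sec:count} contain the main estimates. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:rel} returns to the lattice point conjecture.

\section{Fundamental identities}\label{sec:id}

Throughout, $d\ge4$ and $\gamma=(d+1)/2+\beta$. The notation $A\ll B$ means $A=O(B)$, and $c$ denotes positive constants. Let $d_\sharp=[(d+1)/2]$, and let $\Delta_j(s:x)$ be the $j$-fold integral of $\Delta_0$ from $s=0$. By \cite[Lemma 5.1 and Remark 5.2]{KN},
\begin{equation}\label{known}
\Delta_0(\lambda^2:x)-D(\lambda^2:x)\ll\lambda^{\frac{d-1}2},\qquad
\Delta_{d_\sharp}(\lambda^2:x)\ll\lambda^{\frac{d-1}2+d_\sharp},
\end{equation}
locally uniformly for $x\ne0$. The generalized Hardy identity \cite[Theorem 6.1]{KN}, with the bounds for its terms in \cite[Theorem 4.1 and Section 6]{KN}, gives
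\begin{equation}\label{hardy}
S_\lambda(u_{\beta,a})(x)-u_{\beta,a}(x)\ll\lambda^{-\beta-1}+\sum_{j=0}^{d_\sharp}\lambda^{-\gamma-j}|\Delta_j(\lambda^2:x)|,
\end{equation}
uniformly on compact subsets of $E_a$.

\begin{lem}\label{lem:conv}
If $x\in E_a$ and $D(\lambda^2:x)\ll\lambda^\theta$ for some $\theta<\gamma$, then $x\notin X_{\beta,a}$. If the hypothesis is uniform on a compact subset of $E_a$, so is the convergence.
\end{lem}

\begin{proof}
We may assume $\theta\ge(d-1)/2$. By \eqref{known}, $\Delta_j(\lambda^2:x)\ll\lambda^{\theta+j}$ for $j=0$ and $j=d_\sharp$. Riesz's convexity theorem \cite[Theorem 5.9]{KN} extends this to the intermediate $j$. Now apply \eqref{hardy}.
\end{proof}

We have $\hat u_{\beta,a}(m)=A(|m|)$, where $A(\mu)$ is a positive multiple of $\mu^{-d/2-\beta}J_{d/2+\beta}(2\pi a\mu)$. Hence
\begin{equation}\label{A}
\mu^\gamma A(\mu)=c\cos(2\pi a\mu-\pi\gamma/2)+O(1/\mu),
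\end{equation}
and this formula may be differentiated once with the same error term.

\begin{lem}\label{lem:div}
If $x\in E_a$ and $S_\lambda(u_{\beta,a})(x)$ is bounded, then
\[
\int_\lambda^{\lambda+1}|D(\mu^2:x)|\,d\mu\ll\lambda^\gamma\log\lambda\qquad(\lambda\ge2).
\]
\end{lem}

\begin{proof}
Let $\mu$ lie in the interval between two consecutive large zeros of $A$, at distance $\delta(\mu)$ from its ends. By \eqref{A} the interval has length $\asymp1$, and $|A(\mu)|\asymp\mu^{-\gamma}\delta(\mu)$, $A'(\mu)\ll\mu^{-\gamma}$. If $\sqrt s$ is in its middle third, partial summation against $1/A$ gives
\[
D(\mu^2:x)-D(s:x)\ll\mu^\gamma/\delta(\mu).
\]
These $s$ fill an interval of length $\asymp\mu$. Average over it with a smooth bump function. By \eqref{known} and $d_\sharp$ integrations by parts, the average of $D(s:x)$ is $O(\mu^{(d-1)/2})$. Therefore $D(\mu^2:x)\ll\min\{\mu^d,\mu^\gamma/\delta(\mu)\}$, and integration gives the lemma.
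\end{proof}

For $\Im z>0$ let
\[
\vartheta(z,y)=\sum_{n\in\Z}e^{\pi izn^2+2\pi iny},\qquad
\Theta(z,x)=\prod_{l=1}^d\vartheta(z,x_l).
\]
Termwise integration gives, for integers $N\ge0$ and $t=\Re z$,
\begin{align}
\Theta(z,x)&=-\pi iz\int_0^\infty D(s:x)e^{\pi izs}\,ds,\label{laplace}\\
D(N+1:x)&=\int_{-1}^1\frac{\Theta(z,x)\,e^{-\pi iNz}}{2(1-e^{\pi iz})}\,dt.\label{perron}
\end{align}

\section{Properties of theta functions and lattices}\label{sec:theta}

We write $\det$ for the covolume of a lattice in its span. The height of a rational subspace $V\subset\R^n$ is $\hgt V=\det(V\cap\Z^n)$. A subspace of dimension $p$, or a lattice of rank $p$, in a symplectic space of dimension $2p$ is Lagrangian if the form vanishes on it. We use four classical facts.

\begin{enumerate}
\item[(F1)] (Minkowski.) A lattice with successive minima $\mu_1\le\dots\le\mu_n$ has covolume $\asymp\mu_1\cdots\mu_n$. The number of its vectors of length at most $\rho$ is $\asymp\max_{0\le j\le n}\rho^j/(\mu_1\cdots\mu_j)$.
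\item[(F2)] (Schmidt \cite{S}.) There are $O(Y^n)$ rational subspaces of $\R^n$ of height at most $Y$. Also $\hgt V^\perp=\hgt V$.
\item[(F3)] (Convergence of Siegel's Eisenstein series, see \cite{Kl}.) If $r>p+1$, then $\sum(\hgt V)^{-r}<\infty$, the sum being over the rational Lagrangian subspaces of $\R^{2p}$.
\item[(F4)] Let $\Omega$ be a symmetric $n\times n$ matrix with $\Im\Omega>0$. Some matrix in $Sp(2n,\Z)$, with lower blocks $C_1,C_2$, satisfies
\[
\Big|\sum_{m\in\Z^n}e^{\pi i\,m\cdot\Omega m}\Big|^2\ll_n|\det(C_1\Omega+C_2)|^{-1}.
\]
\end{enumerate}
Fact (F4) follows from the theta transformation formula, since theta constants are bounded on Siegel's fundamental domain \cite[Chapter V]{I}. See Marklof and Welsh \cite{MW} for this way of bounding theta sums.

From now on $R$ is large and $z=t+iR^{-2}$. We write $A\lesssim B$ for $A\ll B(\log R)^{O(1)}$. A quantity is negligible if it is $O(R^{-C})$ for every $C$.

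Let $q\ge1$ and $b$ be coprime, and let $\zeta=z-b/q$. Poisson summation in residue classes modulo $q$, and the modulus of Gauss sums, give
\begin{equation}\label{transf}
\vartheta(z,y)=(-iq\zeta)^{-1/2}\sum_{j\in\Z+bq/2}\epsilon_j\,e^{-\pi i(y-j/q)^2/\zeta},\qquad|\epsilon_j|=1.
\end{equation}
For $q=1$ and $b=0$ all $\epsilon_j$ equal $1$, so that
\begin{equation}\label{poisson}
\Theta(z,x)=(-iz)^{-d/2}\sum_{k\in\Z^d}e^{-\pi i|x-k|^2/z}.
\end{equation}
Now let $b=1$ and let $q$ be even. If $\|qx\|\le q/R$ and $R/q$ is large, one term of \eqref{transf} dominates, and
\begin{equation}\label{lower}
|\Theta(1/q+iR^{-2},x)|\gg R^dq^{-d/2}.
\end{equation}

Consider the planar lattice
\[
\Lambda_t=\{w=R(nz-k):n,k\in\Z\}\subset\mathbb C,
\]
and write $n(w)$, $k(w)$ for the coordinates of $w$. It has covolume $1$ and carries the symplectic form $\Im(\bar ww')=nk'-kn'$. Clearly
\begin{equation}\label{nk}
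|n(w)|\le R|w|,\quad|tn(w)-k(w)|\le|w|/R,\quad k(w)\ne0\ \text{ if }\ 0<|w|<R|t|.
\end{equation}
Changing $t$ by at most $R^{-2}$ changes each length $|R(nz-k)|$ by a factor at most $2$.

Fix a shortest nonzero vector $v=R(qz-b)$ with $q\ge1$, choosing $(q,-b)$ for $-t$. Let $\rho(t)=|v|$, so that $1/R\le\rho(t)<2$. Taking absolute values in \eqref{transf} gives
\begin{equation}\label{upper}
\Theta(z,x)\ll(R/\rho(t))^{d/2}\exp\big(-c\|2qx\|^2/\rho(t)^2\big).
\end{equation}

Call a primitive Lagrangian sublattice $\Gamma\subset\Lambda_{t_1}\times\dots\times\Lambda_{t_p}$ \emph{admissible} if it contains $(R,\dots,R)$. Pairing with this vector shows that
\begin{equation}\label{adm}
n(w_1)+\dots+n(w_p)=0\qquad\text{for all }w\in\Gamma.
\end{equation}

\begin{lem}\label{lem:H}
Let $z_\nu=t_\nu+iR^{-2}$ and $H(t)=\int_0^1\prod_{\nu=1}^p\vartheta(z_\nu,y)\,dy$. Then $|H(t)|^2\ll R^p/\det\Gamma$ for some admissible $\Gamma$.
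\end{lem}

\begin{proof}
$H(t)$ is the sum of $\exp(\pi i\sum z_\nu n_\nu^2)$ over $n_1+\dots+n_p=0$. This is the theta constant of $\Omega=(z_\nu\delta_{\nu\nu'}+z_p)_{\nu,\nu'<p}$. Take $C_1,C_2$ from (F4). Extend each row $(n,-k)$ of $(C_1,C_2)$ by $n_p=-\sum_{\nu<p}n_\nu$ and $k_p=0$, and form the vector $(R(n_\nu z_\nu-k_\nu))_{\nu\le p}$.

These $p-1$ vectors and $(R,\dots,R)$ generate a Lagrangian lattice. Its Hermitian Gram matrix is real, so its covolume is the modulus of the complex determinant of the generators. Subtracting the last column from the others, we find that this is $R^p|\det(C_1\Omega+C_2)|$. Passing to the primitive lattice with the same span does not increase the covolume.
\end{proof}

\section{Estimates related to lattice point problems}\label{sec:LPP}

Let $R$ be a power of $2$. For a weight $g$ put
\[
I_g(N,x)=\int\Theta(z,x)g(t)e^{-\pi iNt}\,dt,\qquad
I_g^*(x)=\sup_{R^2/4\le N\le R^2}|I_g(N,x)|.
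\]
Let $D_R^*(x)$ be the maximum of $|D(N+1:x)|$ over the integers $N\in[R^2/4,R^2]$. By \eqref{perron},
\begin{equation}\label{g0}
D_R^*\ll I_{g_0}^*,\qquad g_0(t)=\frac{1}{2(1-e^{\pi iz})}\quad(|t|\le1),
\end{equation}
where $g_0=0$ for $|t|>1$. On $[-1,1]$ we have $g_0\ll|z|^{-1}$ and $g_0'\ll|z|^{-2}$.

The lattice $\{(q/R,qx-k):q\in\Z,\ k\in\Z^d\}$ has successive minima $\mu_j=\mu_j(x)\ge1/R$. Let $\cN(x,\rho)$ be the number of its nonzero vectors of length at most $\rho$, and put
\[
\Phi(x,\sigma)=\sup_{0<\rho\le\sigma}\frac{\cN(x,\rho)}{\rho^{d/2-1}},\qquad
W(x,\sigma)=\int_{\substack{4/R\le|t|\le1\\ \rho(t)\le\sigma}}|\Theta(z,x)|\,\frac{dt}{|t|}.
\]
We state four lemmas and then prove them. Constants may depend on a fixed $c_0>0$.

\begin{lem}\label{lem:major}
For $0<\sigma\le2$ we have $W(x,\sigma)\lesssim1+R^{d/2-1}\Phi(x,\sigma\log R)$. Moreover,
\begin{equation}\label{ptwise}
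D_R^*(x)\lesssim R^{d/2}+(R/\mu_1(x))^{d/2-1}\qquad\text{if }\|x\|\ge c_0.
\end{equation}
\end{lem}

\begin{lem}\label{lem:cover}
Let $R\sigma^{d+1}\le1$ and $\rho_0>0$. The set of $x\in\T^d$ with $\Phi(x,\sigma)>\rho_0^{1-d/2}$ is covered by $\lesssim(R\rho_0)^{d+1}$ cubes of side $1/R$.
\end{lem}

In the next two lemmas and in Section~\ref{sec:count}, $d\ge11$ and $p=p(d)$. For a scale $T$ we write
\[
K=R^{1/d},\qquad L=RT,\qquad M=RL=L^2/T.
\]

\begin{lem}\label{lem:small}
Let $1/R\le L\le2K$. Let $g$ be smooth and supported in $T/2\le|t|\le2T$, with $|g|+T|g'|\ll1/T$. If $L\le1$ and $\|x\|\ge c_0$, then $I_g^*(x)\ll R^{(d-1)/2}L$. If $L\ge1$, then
\begin{equation}\label{moment}
\int_{\T^d}I_g^*(x)^p\,dx\lesssim R^{p(d-1)/2+1}.
\end{equation}
\end{lem}

Next let $1\le\kappa\le K\le L\le R$. For $T\le|t|<2T$ we have $1\le|b|\ll R$ by \eqref{nk}. Let $P(t)$ be the least prime $\ge\kappa^2$ not dividing $b$. It is among the first $O(\log R)$ primes $\ge\kappa^2$, so $P(t)\lesssim\kappa^2$ by Chebyshev's estimate. For such a prime $P$ define the symmetric set
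\begin{equation}\label{T}
\cT=\{t\in R^{-2}\Z:\ T\le|t|<2T,\ \ 1/\kappa\le\rho(t)<2/\kappa,\ \ P(t)=P\}.
\end{equation}

\begin{lem}\label{lem:minor}
If $g\ll1/T$ is measurable and supported within distance $R^{-2}$ of $\cT$, then \eqref{moment} holds.
\end{lem}

For both moment estimates it suffices to prove
\begin{equation}\label{avg}
T\int_\R\varphi(N/R^2)\int_{\T^d}|I_g(N,x)|^p\,dx\,dN\lesssim R^{dp/2}R^{1-p/2},
\end{equation}
where $\varphi\in C_c^\infty((1/8,2))$, $0\le\varphi\le1$, and $\varphi=1$ on $[1/4,1]$. Indeed, on an interval of length $\gg1/T$ we have $\sup|F|^p\ll T\int(|F|^p+|F'/T|^p)$. Moreover $T^{-1}\partial_NI_g$ corresponds to the weight $-\pi itg/T$, which satisfies the same hypotheses as $g$.

\subsection{Proof of Lemma~\ref{lem:major}}

Split the integral into $O(\log R)$ ranges $\rho/2<\rho(t)\le\rho$ with $\rho\le\sigma$. In such a range \eqref{nk} gives
\[
q\le\rho R,\qquad1\le|b|\le q,\qquad|t-b/q|\le\rho/(qR),\qquad|t|\asymp|b|/q.
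\]
By \eqref{upper}, after summing over $b$, the range contributes
\[
\lesssim(R/\rho)^{d/2-1}\sum_{1\le q\le\rho R}\exp(-c\|2qx\|^2/\rho^2).
\]
The terms with $\|2qx\|>\frac12\rho\log R$ are negligible, and there are at most $\cN(x,\rho\log R)$ others. This proves the first assertion.

For $|t|\le4/R$ and $\|x\|\ge c_0$, \eqref{poisson} gives $\Theta(z,x)\ll R^{d/2+1}|z|$. Hence $D_R^*(x)\ll R^{d/2}+W(x,2)$. Each function $\rho^{j+1-d/2}/(\mu_1\cdots\mu_j)$ is monotone in $\rho$. By (F1), the supremum defining $\Phi(x,2\log R)$ is therefore attained, up to a constant, at $\rho=\mu_1$ or at $\rho=2\log R$. These values are $\ll\mu_1^{1-d/2}$ and $\lesssim R$, respectively. This proves \eqref{ptwise}.\qed

\subsection{Proof of Lemma~\ref{lem:cover}}

Let $x$ be in the set. Since $d/2-1\ge1$, one of the $O(\log R)$ numbers $\rho=2^{-l}\sigma\ge1/R$ satisfies $\cN(x,\rho)\gg\max\{1,\rho/\rho_0\}$. By (F1) there is $j\ge1$ with
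\[
\mu_1\cdots\mu_j\ll\Pi:=\rho^{j-1}\rho_0.
\]
Let $V\subset\R^{d+1}$ be spanned by integer vectors $y=(q,k)$ giving these $j$ minima. We have
\[
|(q/R,qx-k)|^2\asymp R^{-2}|y|^2+\dist(y,\R(1,x))^2.
\]
On $V$ the form on the right has $j-1$ eigenvalues $\asymp1$ and one eigenvalue $\asymp R^{-2}+\dist((1,x),V)^2$. Therefore
\[
\hgt V\cdot\big(R^{-1}+\dist((1,x),V)\big)\ll\Pi.
\]
Thus $\hgt V\ll R\Pi$, and for a given $V$ the points $x$ are covered by $O(R^d(\Pi/\hgt V)^{d+1-j})$ cubes. By (F2) the total number of cubes is
\[
\ll R^{d+j}\Pi^{d+1}=(R\rho_0)^{d+1}(R\rho^{d+1})^{j-1}\le(R\rho_0)^{d+1}.
\]
Summing over $\rho$ and $j$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:small}}

By \eqref{poisson}, $I_g(N,x)=\sum_kG_N(x-k)$, where
\[
G_N(y)=\int(-iz)^{-d/2}e^{-\pi i|y|^2/z}g(t)e^{-\pi iNt}\,dt.
\]
Write $e^{-\pi i|y|^2/z}=e^{-\pi i|y|^2/t}e^{-\pi|y|^2/(R^2tz)}$. The integral then has phase $-\pi(|y|^2/t+Nt)$ and an amplitude of total variation $O(T^{-d/2-1}e^{-c|y|^2/L^2})$. Let $R^2/8\le N\le2R^2$. If $|y|\le L/8$, the first derivative of the phase is piecewise monotone and of size $\gg R^2$. Otherwise the second derivative has size $\gg M/T^2$. Van der Corput's lemma gives
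\begin{equation}\label{G}
G_N(y)\ll T^{-d/2}M^{-1/2}e^{-c|y|^2/L^2}=R^{\frac{d-1}2}L^{-\frac{d+1}2}e^{-c|y|^2/L^2}.
\end{equation}
The assertion for $L\le1$ follows.

Let $L\ge1$. Expanding the $p$-th power and unfolding, we write the left side of \eqref{avg} as the sum over $h_1,\dots,h_{p-1}\in\Z^d$ of
\[
\cJ(h)=T\int_\R\varphi(N/R^2)\int_{\R^d}\prod_{\nu=1}^pG_N^{(\nu)}(y-h_\nu)\,dy\,dN,\qquad h_p=0.
\]
Here $G_N^{(\nu)}$ is $G_N$ or $\overline{G_N}$. The latter has the same form as $G_N$, with weight $\overline{g(-t)}$. By \eqref{G} we may assume $|h_\nu|\le L_1:=L\log R$, and
\begin{equation}\label{J1}
\cJ(h)\ll T^{-dp/2}L^dM^{1-p/2}.
\end{equation}

Let $V$ be the span of the $h_\nu$, and let $j=\dim V$. Then $j\le p-1<d/2$. We claim that also
\begin{equation}\label{J2}
\cJ(h)\lesssim T^{-dp/2}L^dM^{-j}\,L_1^j/\hgt V.
\end{equation}
Insert the integrals over $t_1,\dots,t_p$ and put $Z=\sum1/z_\nu$. Then $-\Im Z\asymp L^{-2}$, so $1/M\ll T|Z|\ll1$. Let $\bar h$ be the mean of the $h_\nu$ with the positive weights $-\Im(1/z_\nu)$. The Gaussian integral in $y$ has modulus at most
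\[
|Z|^{-d/2}\exp\Big(-\frac{\pi|\Im Z|}{|Z|^2}\Big|\sum_\nu\Re(1/z_\nu)(h_\nu-\bar h)\Big|^2\Big).
\]
In a dyadic range $T|Z|\asymp\sigma$ it is therefore negligible unless
\[
\Big|\sum_{\nu<p}\tau_\nu h_\nu\Big|\ll\sigma L_1,\qquad\tau_\nu=T\Re(1/z_\nu).
\]
We have $|d\tau_\nu/dt_\nu|\asymp1/T$, and any $j$ independent vectors $h_\nu$ span a volume at least $\hgt V$. So this condition confines $(t_1,\dots,t_{p-1})$ to a set of measure $O(T^{p-1}(\sigma L_1)^j/\hgt V)$. The integral in $N$ equals $R^2\hat\varphi(R^2\sum t_\nu/2)$, whose modulus has integral $O(1)$ in $t_p$. Hence the dyadic range contributes
\[
\ll T^{-dp/2}(T/\sigma)^{d/2}(\sigma L_1)^j/\hgt V.
\]
As $j<d/2$, this is largest for $\sigma\asymp1/M$. Since $TM=L^2$, we obtain \eqref{J2}.

We now group the $h$ by their span, as in Katznelson's count of integer matrices of given rank \cite{Ka}. We have $\hgt V\le L_1^j$, and by (F1) each $V$ arises from $O((L_1^j/\hgt V)^{p-1})$ tuples. By (F2) and $p<d$, the sum of $(L_1^j/\hgt V)^p$ over these $V$ is $O(L_1^{dj})$. Thus \eqref{J1} and \eqref{J2} give
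\[
\sum_h|\cJ(h)|\lesssim R^{dp/2}\sum_{j=0}^{p-1}L^{d(j+1-p/2)}\min\{M^{1-p/2},M^{-j}\}.
\]
Since $1\le L^d\ll R\le M$, each term of the last sum is $O(M^{1-p/2})$. This proves \eqref{avg}.\qed

\subsection{Proof of Lemma~\ref{lem:minor}}

Replace $\varphi$ by $1$. We have $\overline{\Theta(z,x)}=\Theta(-\bar z,x)$. By Plancherel's theorem in $N$, the left side of \eqref{avg} is
\[
\ll T^{1-p}\int_{t_1+\dots+t_p=0}|H(t)|^d\,dt_1\cdots dt_{p-1},
\]
where each $t_\nu$ is within $R^{-2}$ of $\cT$. Apply Lemma~\ref{lem:H} and move each $t_\nu$ to a nearby point of $\cT$. This changes covolumes by bounded factors. We get the bound $M^{1-p}R^{dp/2}\Sigma$, where
\begin{equation}\label{Sigma}
\Sigma=\sum_{t\in\cT^p,\ |t_1+\dots+t_p|\le pR^{-2}}(\det\Gamma_t)^{-d/2}
\end{equation}
and $\Gamma_t$ is an admissible lattice of least covolume. Lemma~\ref{lem:count} below now gives \eqref{avg}.\qed

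\section{Counting Lagrangian lattices}\label{sec:count}

\begin{lem}\label{lem:count}
The sum \eqref{Sigma} satisfies $\Sigma\lesssim R^{p/2}L^{p-1}=M^{p/2}L^{p/2-1}$.
\end{lem}

Put $r=d/2$, so that $r>p+1$. Recall that $\kappa^d\le R\le L^d$. We first choose coordinates and then divide the sum into three cases.

\subsection{Coordinates}

For $t\in\cT$ complete $v$ to a basis of $\Lambda_t$ by a vector $v'=R(q'z-b')$ with $qb'-q'b=1$ and $|v'|\ll\kappa$. Since $P\nmid b$, adding one of $0,v,\dots,(P-1)v$ to $v'$ arranges that
\[
P\mid b',\qquad|v'|\lesssim\kappa.
\]
By \eqref{nk},
\begin{equation}\label{sizes}
q\ll R/\kappa,\qquad|q'|\lesssim R\kappa,\qquad1\le|b|\asymp qT\ll L/\kappa,\qquad|b'|\lesssim L\kappa.
\end{equation}
We record three consequences.
\begin{enumerate}
\item[(a)] A given $q$ arises from $O(L)$ points $t$. Indeed, there are $O(qT)$ values of $b$, and by \eqref{nk} each leaves $O(R/q)$ points.
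\item[(b)] A given pair $(q,q')$ arises from $\lesssim1$ points $t$. Indeed, it determines $b$ modulo $q$, which leaves $O(1)$ pairs $(b,b')$. The identity $1=q'(tq-b)-q(tq'-b')$ shows that $R\kappa\ll|q'|$ or $R/\kappa\lesssim q$. In either case \eqref{nk} confines $t$ to an interval of length $\lesssim R^{-2}$.
\item[(c)] There are $\lesssim L^2$ pairs $(b,b')$. For each of them, $(q,q')=(q_0,q_0')+\ell(b,b')$ with $(q_0,q_0')$ fixed and an integer $\ell\ll1/T$.
\end{enumerate}

Write $w_\nu=\xi_\nu v_\nu+\eta_\nu v_\nu'$. Then $\Gamma_t$ becomes a primitive Lagrangian lattice $\Gamma$ of vectors $(\xi,\eta)\in\Z^p\times\Z^p$. Since $|v_\nu||v_\nu'|\lesssim1$, the number $\det\Gamma_t$ agrees, up to powers of $\log R$, with the covolume $\det_\kappa\Gamma$ for the quadratic form $\kappa^{-2}|\xi|^2+\kappa^2|\eta|^2$. Condition \eqref{adm} reads
\begin{equation}\label{rel}
\sum_{\nu=1}^p(q_\nu\xi_\nu+q_\nu'\eta_\nu)=0\qquad\text{for }(\xi,\eta)\in\Gamma.
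\end{equation}

Let $Q\subset\R^p$ be the span of the projection $\eta(\Gamma)$, and put
\[
f=\dim Q,\qquad j=\operatorname{rank}\{w\in\Gamma_t:k(w_1)=\dots=k(w_p)=0\}.
\]
We have $j\le p-1$, because $(R,\dots,R)\in\Gamma_t$. It suffices to treat each pair $(f,j)$ separately.

As $\Gamma$ is Lagrangian, its span is $\{(\xi,\eta):\eta\in Q,\ \xi\in B\eta+Q^\perp\}$ for a symmetric operator $B$ on $Q$. Hence
\begin{equation}\label{detk}
{\det}_\kappa\Gamma=\kappa^{2f-p}\,\hgt Q\cdot\det\eta(\Gamma)\cdot|\det(i+\kappa^{-2}B)|\ \ge\ \kappa^{2f-p}(\hgt Q)^2.
\end{equation}

\subsection{The case $f\le p/2$}

Taking $\eta=0$ in \eqref{rel} gives $(q_1,\dots,q_p)\in Q$. For a given $Q$ this leaves $O(R^f)$ choices. By (a) there are then $O(L^{p-1})$ choices of $t_1,\dots,t_{p-1}$, and the condition in \eqref{Sigma} leaves $O(1)$ choices of $t_p$. By \eqref{detk} and (F2), the contribution is
\[
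\lesssim\kappa^{d(p/2-f)}R^fL^{p-1}\sum_Q(\hgt Q)^{-d}\ll R^{p/2}L^{p-1}.
\]

\subsection{The case $j\ge p/2$}

Here we use other coordinates. Write $\Re(-1/z_\nu)=\ell_\nu+\alpha_\nu$ with $\ell_\nu\in\Z$, $\ell_\nu\ll1/T$ and $0\le\alpha_\nu<1$. With $n'=n+\ell_\nu k$ we have
\[
|R(nz_\nu-k)|\asymp L\,|n'+k(\alpha_\nu+iL^{-2})|.
\]
In the coordinates $(n',k)$, $\Gamma_t$ becomes a primitive Lagrangian lattice $\Gamma^*\subset\Z^{2p}$. Fix $\Gamma^*$, and let $Y$ be its Euclidean covolume. Condition \eqref{adm} says that $\sum(n_\nu'-\ell_\nu k_\nu)=0$ on $\Gamma^*$. This is a linear system of rank $p-j$ for $\ell$, so it has $O(T^{-j})$ solutions.

Let $F(\zeta_1,\dots,\zeta_p)$ be the determinant whose rows are $(n_\nu'+k_\nu\zeta_\nu)_\nu$, as $(n',k)$ runs over a basis of $\Gamma^*$. It is affine in each variable. If all $\Im\zeta_\nu>0$, then $|F|\prod(\Im\zeta_\nu)^{-1/2}$ is the covolume of a Lagrangian lattice, as in Lemma~\ref{lem:H}. So $F\ne0$ there, and $|F(i,\dots,i)|=Y$. Also
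\[
\det\Gamma_t\asymp\Psi(\alpha):=L^p|F(\alpha_1+iL^{-2},\dots,\alpha_p+iL^{-2})|.
\]
The norm defining this covolume is $\gg L^{-1}$ times the Euclidean norm. On the $j$-dimensional subspace $k=0$ it is $L$ times the Euclidean norm. The minimax principle gives
\[
\Psi(\alpha)\gg L^{2j-p}Y.
\]

Let $\phi$ be an affine function without zeros in the upper half plane, and let $0<y\le1$. Then
\[
\int_0^1\frac{d\alpha}{|\phi(\alpha+iy)|}\ll\frac{\log(2/y)}{|\phi(i)|},
\]
as one sees by distinguishing whether or not $\phi$ has a zero of modulus at most $3$. Applying this in each variable gives $\int_{[0,1]^p}\Psi^{-1}\lesssim L^{-p}Y^{-1}$.

The numbers $\Re(-1/z)$, $t\in\cT$, are $\gg L^{-2}$ apart. Moving $\alpha$ by $O(L^{-2})$ changes $\Psi$ by a bounded factor. So $\Gamma^*$ contributes
\[
\ll T^{-j}L^{2p}\int_{[0,1]^p}\Psi^{-r}\lesssim T^{-j}L^{p-(r-1)(2j-p)}Y^{-r}=M^{p/2}(M/L^d)^{j-p/2}Y^{-r}.
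\]
Now $M/L^d\le L$ and $0\le j-p/2\le p/2-1$. Summing over $\Gamma^*$ by (F3) gives the required bound.

\subsection{The case $j<p/2<f$}

Put $\delta=p/2-j$. Let $\mathcal G$ be the set of lattices $\Gamma$, in the coordinates $(\xi,\eta)$, which occur with these values of $f$ and $j$. We shall prove that each $\Gamma\in\mathcal G$ occurs in this way for
\begin{equation}\label{perG}
\lesssim M^{p/2}\min\{1,L^3/R\}^\delta
\end{equation}
points $t$, and that
\begin{equation}\label{sumG}
\sum_{\Gamma\in\mathcal G}({\det}_\kappa\Gamma)^{-r}\lesssim R^{\delta'},\qquad\delta'=\min\{\delta,(p-2)/6\}.
\end{equation}
The product of these bounds is at most $M^{p/2}L^{3\delta'}\le M^{p/2}L^{p/2-1}$. They therefore complete the proof of Lemma~\ref{lem:count}.

\begin{proof}[Proof of \eqref{perG}]
Choose the pairs $(b_\nu,b_\nu')$ in order. There are $j$ indices $\nu$ which are the position of the last nonzero component of some $w\in\Gamma_t$ with $k(w_1)=\dots=k(w_p)=0$. Fix this set of indices. For such a $\nu$, consider the vectors of $\Gamma$ with
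\[
b_l\xi_l+b_l'\eta_l=0\quad(l<\nu),\qquad\xi_l=\eta_l=0\quad(l>\nu).
\]
For $l<\nu$ the $l$-th components of two such vectors are proportional. Since $\Gamma$ is Lagrangian, their $\nu$-th components are proportional too. These components thus span a line determined by $\Gamma$ and the earlier choices. The form $b_\nu\xi+b_\nu'\eta$ vanishes on this line, so the primitive pair $(b_\nu,b_\nu')$ is determined up to sign.

By (c) there are $\lesssim L^{2(p-j)}$ choices of all the pairs. For each choice, \eqref{rel} is a system of rank $p-j$ for the integers $\ell_\nu$ in (c). By (b), the number of $t$ is
\[
\lesssim L^{2(p-j)}T^{-j}=M^{p/2}(L^3/R)^\delta.
\]

It remains to obtain the bound $M^{p/2}$ when $L^3\ge R$. Let $e_\nu\in\{0,1,2\}$ be the rank of the $\nu$-th components of those vectors of $\Gamma$ whose later components vanish. Then $\sum e_\nu=p$. It suffices to show that, given $t_1,\dots,t_{\nu-1}$, there are $\lesssim M^{1-e_\nu/2}$ choices of $t_\nu$. For $e_\nu=0$ this is trivial. For $e_\nu=2$, \eqref{rel} determines $(q_\nu,q_\nu')$, and (b) applies.

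For $e_\nu=1$, \eqref{rel} prescribes the value $n_0=n(w)$, where $w=\xi v_\nu+\eta v_\nu'$ and $(\xi,\eta)$ is a fixed primitive pair. Put $U=\frac12(R/L)^{1/2}<L$.

First count the $t_\nu$ with $|w|\ge U$. If there are any, then $U\lesssim|\xi|/\kappa+\kappa|\eta|$. The pairs $(q_\nu,q_\nu')$ differ by multiples of $(\eta,-\xi)$. By \eqref{sizes} and (b), the count is $\lesssim1+R/U\ll M^{1/2}$.

Next count those with $|w|<U$. By \eqref{nk}, $k=k(w)\ne0$, $|n_0|\le RU$, and $|t_\nu n_0-k|\le U/R\le1/2$. There are $O(T|n_0|)$ values of $k$, and each leaves $O(RU/|n_0|)$ points. The count is $\ll LU\le M^{1/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{sumG}]
Let $\Gamma\in\mathcal G$, and take a point $t$ at which it occurs. Since $P\mid b_\nu'$ and $P\nmid b_\nu$, we have $P\mid\xi_\nu$ if and only if $P\mid k(w_\nu)$. The map $w\mapsto(k(w_\nu))_\nu$ has rank $p-j$ on $\Gamma$. So the vectors with $\xi\in P\Z^p$ form a sublattice of index at most $P^{p-j}$.

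Map this sublattice into $\Z^{2p}$ by $(\xi,\eta)\mapsto(\xi/P,\eta)$. The image spans a rational Lagrangian subspace $V$, which determines $\Gamma$. As $\kappa^2\le P\lesssim\kappa^2$,
\[
\hgt V\le\kappa^{-p}P^{p-j}{\det}_\kappa\Gamma\lesssim\kappa^{2\delta}{\det}_\kappa\Gamma.
\]
By (F3), the sum in \eqref{sumG} is $\lesssim\kappa^{d\delta}\le R^\delta$.

For the other bound we sum over all primitive Lagrangian lattices with $\dim Q=f$, as in the usual computation of the constant term of an Eisenstein series. The integer symmetric matrices $S$ act on these lattices by $(\xi,\eta)\mapsto(\xi+S\eta,\eta)$. This action preserves $Q$ and $\eta(\Gamma)$. It translates $B$ by a full lattice in the space of symmetric operators on $Q$, and that lattice has a fundamental domain of diameter $O(1)$.

Since $(i+B)^{-1}$ has norm at most $1$, the function $|\det(i+B)|$ changes by a bounded factor under bounded translations of $B$. We may therefore compare sums with integrals over this space, which has dimension $f(f+1)/2$. On each orbit we get
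\[
\sum_B|\det(i+\kappa^{-2}B)|^{-r}\asymp\kappa^{f(f+1)}\sum_B|\det(i+B)|^{-r}.
\]
By \eqref{detk} and (F3), the sum in \eqref{sumG} is $O(\kappa^{f(f+1)+r(p-2f)})$. The exponent decreases in $f$ for $f\le p$, and $f\ge p/2+1$. So it is at most
\[
\frac{(p+2)(p+4)}4-d\le\frac{d(p-2)}6,
\]
where we used $d\ge3(p+2)/2$. Since $\kappa^d\le R$, the sum is $O(R^{(p-2)/6})$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

We first combine the four lemmas of Section~\ref{sec:LPP}. Let
\[
Y_\theta=\Big\{x\in\T^d:\limsup_{\lambda\to\infty}\frac{\log|D(\lambda^2:x)|}{\log\lambda}>\theta\Big\}.
\]

\begin{lem}\label{lem:Y}
Let $d\ge11$, $p=p(d)$ and $(d-1)/2\le\theta\le d-2$. Then $\dim Y_\theta\le\max\{s_1,s_2\}$, where
\[
s_1=2(d+1)\Big(1-\frac\theta{d-2}\Big),\qquad s_2=d+1-p\Big(\theta-\frac{d-1}2\Big).
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $T_0$ be the power of $2$ with $K\le RT_0<2K$. Multiply $g_0$ in \eqref{g0} by the partition
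\[
1=\chi(R^2t)+\sum_{R^{-2}<T\le T_0}\big(\chi(t/T)-\chi(2t/T)\big)+\big(1-\chi(t/T_0)\big),
\]
where $T$ runs over powers of $2$. Let $\|x\|\ge c_0$. The first piece is negligible by \eqref{poisson}, and Lemma~\ref{lem:small} applies to the pieces in the sum.

Split the last piece according to the point $t^*\in R^{-2}\Z$ nearest to $t$. If $\rho(t^*)\ge2/K$, then $t^*$ lies in one of $O(\log^3R)$ sets \eqref{T} with $T$ and $\kappa$ dyadic, and Lemma~\ref{lem:minor} applies. Otherwise $\rho(t)\le4/K$. Thus
\[
D_R^*(x)\ll R^{(d-1)/2}+W(x,4/K)+\sum_gI_g^*(x),
\]
with $\lesssim1$ weights $g$, each satisfying \eqref{moment} and $\int|g|\ll1$.

Define $\rho_0$ by $(R/\rho_0)^{d/2-1}=R^\theta$. For large $R$, the number $\sigma=4K^{-1}\log R$ satisfies $R\sigma^{d+1}\le1$. By Lemmas~\ref{lem:major} and~\ref{lem:cover}, $W(x,4/K)\lesssim R^\theta$ outside $\lesssim(R\rho_0)^{d+1}=R^{s_1}$ cubes of side $1/R$.

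The Fourier coefficients of $I_g(N,\cdot)$ are $O(e^{-\pi|m|^2/R^2})$. Up to $O(1)$, this function is therefore reproduced by a smooth Fourier multiplier at scale $R\log R$. It follows that
\[
I_g^*(x)\lesssim1+\int_{\T^d}\frac{R^d\,I_g^*(y)}{(1+R\|x'-y\|)^{d+1}}\,dy\qquad\text{if }|x-x'|\ll1/R.
\]
By Young's inequality and \eqref{moment}, the set $\{I_g^*>R^\theta\}$ meets $\lesssim R^{s_2}$ cubes of the grid of side $1/R$.

For each $\ve>0$ and large $R$, the set of $x$ with $\|x\|\ge c_0$ and $D_R^*(x)>R^{\theta+\ve}$ is thus covered by $\lesssim R^{s_1}+R^{s_2}$ such cubes. Apply the Hausdorff--Cantelli lemma along $R=2^l$, and then let $\ve$ and $c_0$ tend to $0$ along sequences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ae}}

Choose $\theta$ with $(d-1)/2+1/p<\theta<\min\{\gamma,d-2\}$. Then $s_2<d$ and $s_1\le(d+1)(d-3)/(d-2)<d$. So $Y_\theta$ has measure zero. By Lemma~\ref{lem:conv}, $X_{\beta,a}\subset Y_\theta$. The complement of $E_a$ also has measure zero.\qed

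\subsection{Proof of Theorem~\ref{thm:pt}}

(i) Suppose that the partial sums are bounded, and let $0<w<\omega(x)$. Take a large $q_0$ with $\|q_0x\|\le q_0^{-w}$, and put $q=2q_0$ and $R=q_0^{1+w}$. By \eqref{lower}, \eqref{laplace} and Lemma~\ref{lem:div},
\[
R^dq^{-d/2}\ll|\Theta(1/q+iR^{-2},x)|\ll q^{-1}R^{\gamma+2}\log R.
\]
Letting $q_0\to\infty$ gives $\gamma\ge d-2-\frac{d-2}{2(1+w)}$. Letting $w\to\omega(x)$ gives $\beta\ge\beta(x)$.

(ii) If $w>\omega(x)$, then $\|qx\|\gg q^{-w}$ for all $q\ge1$, so $\mu_1(x)\gg R^{-w/(1+w)}$. If $\omega(x)=\infty$, we use $\mu_1\ge1/R$. In both cases \eqref{ptwise} gives $D(\lambda^2:x)\ll\lambda^\theta$ for every
\[
\theta>\frac{d+1}2+\max\Big\{\beta(x),-\frac12\Big\}.
\]
Now apply Lemma~\ref{lem:conv}.

(iii) For $d=4$, \eqref{ptwise} gives $D_R^*(x)\lesssim R^2$ uniformly for $\|x\|\ge c_0$. Lemma~\ref{lem:conv} then gives the uniform convergence for $\beta>-1/2$.

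For the converse, let $x\in E_a$ be rational. Then $\beta(x)=-1/2$, so (i) covers $\beta<-1/2$. Let $\beta=-1/2$ and suppose that the series converges at $x$. Put $c_n=\sum_{|m|^2=n}e^{2\pi imx}$. Then $A(\sqrt n)c_n\to0$. By \eqref{A}, $c_n=o(n)$ outside the set of $n$ where the cosine has modulus at most $\ve$. That set has upper density $O(\ve)$. Jacobi's four-square formula gives $\sum_{n\le N}|c_n|^2\ll N^3$. By the Cauchy--Schwarz inequality, and as $\ve$ is arbitrary, $\sum_{n\le N}|c_n|=o(N^2)$. Hence $\Theta(z,x)=o(R^4)$. This contradicts \eqref{lower} for a fixed even $q$ with $qx\in\Z^4$.\qed

\subsection{Proof of Theorem~\ref{thm:dim}}

(i) Jarn\'ik's theorem \cite{J} states that
\[
\dim\{x:\omega(x)\ge w\}=\frac{d+1}{1+w}\qquad(w\ge1/d).
\]
Since $\omega$ is invariant under rational translations, the same holds inside any open ball, and hence inside $E_a$. The inequality $\beta<\beta(x)$ is equivalent to $(d+1)/(1+\omega(x))<\fd(\beta)$, and likewise with $\le$ in both places. Also $0\le\fd(\beta)<d$. So Theorem~\ref{thm:pt}(i) gives the lower bound, and Theorem~\ref{thm:pt}(ii) gives the upper bound when $\beta>-1/2$.

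(ii) We have $(d-1)/2<\gamma\le d-2$, and $X_{\beta,a}\subset Y_\theta$ for every $\theta<\gamma$. Let $\theta\to\gamma$ in Lemma~\ref{lem:Y}. Then $s_1\to\fd(\beta)$ and $s_2\to d+1-p(1+\beta)$.

(iii) The maximum in (ii) equals $\fd(\beta)$ when
\[
(1+\beta)\big(p(d-2)-2(d+1)\big)\ge d+1.
\]
Since $p\ge(d-6)/2$, the second factor on the left is at least $(d+1)(d-13)/2$. So the inequality holds for $1+\beta\ge2/(d-13)$.\qed

\section{Relation to the lattice point conjecture}\label{sec:rel}

We saw in the proof of Theorem~\ref{thm:ae} that $Y_\theta$ has measure zero for $\theta>(d-1)/2+1/p(d)$. Together with \eqref{known}, this improves the exponent $d/4$ of Nov\'ak and Kuratsubo.

\begin{thm}
Let $d\ge11$. For almost every $x\in\T^d$ and every $\ve>0$,
\[
\Delta_0(s:x)=O\big(s^{\frac{d-1}4+\frac1{2p(d)}+\ve}\big)\quad\text{as }s\to\infty.
\]
The exponent exceeds the conjectured one by $1/(2p(d))\le1/(d-6)$.
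\end{thm}

\begin{rem}
The conjectured exponent $(d-1)/4$ would give almost everywhere convergence for all $\beta>-1$, see \cite[Corollary 7.3]{KN}. We do not prove this. Theorem~\ref{thm:ae} leaves the range $-1<\beta\le-1+1/p(d)$, and it says nothing for $d\le10$. To close the gap along the present lines one would need moments of arbitrarily high order, whereas our use of (F3) requires $p<d/2-1$.
\end{rem}

\end{document}
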